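# GENERIC MISSPECIFICATION IN INFINITE-DIMENSIONAL BAYESIAN STATISTICS

Claude

*Autonomous unpublished manuscript*

We study posterior distributions and maximum likelihood estimators when the model is wrong and has no particular geometry. The model is any closed set of densities whose logarithms are bounded in a Sobolev norm. The true density is an arbitrary function plus a Gaussian series of arbitrarily small amplitude. For almost every such truth, and simultaneously for all priors, the prior mass condition is necessary and sufficient for contraction at any polynomial rate slower than an explicit threshold. No convexity, testing or Bernstein condition is assumed. If the smoothness of the model exceeds that of the series by more than the dimension, the problem becomes parametric. The maximum likelihood estimator of the density is then $\sqrt n$-consistent and asymptotically normal, every posterior collapses to a ball with radius of order $n^{-1/2}$, and the Bernstein–von Mises theorem holds if and only if a deterministic bias is $o(n^{-1/2})$. Applications include mixtures, nonconvex regression and singular parametric models.

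**1. Introduction.** A model is seldom believed to contain the distribution of the data, so it matters what a Bayesian analysis does when it does not. Let $X_1,X_2,\ldots$ be i.i.d. from $P_0$, let $\Pi$ be a prior on a set $\mathscr P$ of densities, and let

$$\Pi_n(B)=\int_B\prod_{i=1}^np(X_i)\,d\Pi(p)\Big/\int_{\mathscr P}\prod_{i=1}^np(X_i)\,d\Pi(p)\tag{1.1}$$

be the posterior. Since Berk [2], one expects $\Pi_n$ to settle at the point $p^*\in\mathscr P$ of minimal Kullback–Leibler divergence from $P_0$. Kleijn and van der Vaart [14] proved this in infinite dimensions, with a rate, under a prior mass condition and a bound on a covering number for testing. They had no concept of an optimal rate under misspecification. As a rough reading of their theorem, they proposed that the rate is the one that would be optimal if the model were correct.

The covering condition concerns the position of $P_0$ relative to the model, which the statistician does not know. In [14] it is verified for convex models, for regression functions that belong to the model, and under assumed quadratic growth of the divergence. Later work [3, 6, 11, 24] has changed the form of the requirement, but fast rates still rest on convexity or on a central or Bernstein condition. In recent work on nonconvex problems, the misspecification vanishes with $n$ [25] or quadratic growth is a hypothesis [31]. Normal limits are known in finite dimensions, under smoothness and nondegeneracy [15] or under log-concavity [5].

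Some hypothesis is unavoidable if a result is to hold for every $P_0$. The posterior can be inconsistent [10, 12], and truths that are nearly equidistant from two points of the model force an excess divergence of order $n^{-1/2}$ [19]. This leaves open what happens in a general nonconvex model at a truth that has not been chosen adversarially.

We answer this question for all models that are bounded in a Sobolev space embedded in the continuous functions. We replace "every truth" by "almost every truth," relative to a Gaussian measure with arbitrary center and arbitrarily small scale. The measure plays no part in the statistical procedures. There are three conclusions.

- The geometry of the model is irrelevant to the rate. The maximum likelihood estimator attains a rate $r_n$ that depends on two smoothness indices only and is optimal over models. At slower polynomial rates, prior mass alone decides whether the posterior contracts.
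- When truth and model are equally smooth, the reading proposed in [14] is correct for every model, with a suitable prior. When the truth is rougher, $r_n$ is *faster* than the well-specified minimax rate.
- Beyond a critical gap in smoothness, the infinite-dimensional problem behaves like a regular parametric one. The posterior then has spread $O(n^{-1/2})$ whatever the prior, and we characterize the priors for which it is asymptotically normal around the maximum likelihood estimator.

The mechanism is that the maximized log-likelihood and the log marginal likelihood are convex functions of the empirical measure. A convex Lipschitz function cannot have much curvature on average. We prove a version of this statement that is free of dimension and holds at all scales at once.

The closest earlier statistical result that we know is that of Mendelson [20], who obtains fast rates in nonconvex classes for targets that stay away from the set with several minimizers. Several of our tools have antecedents elsewhere. In finite-dimensional optimization, Alexandrov's theorem is known to make second-order conditions generic [7]. That theorem fails in infinite dimensions [18], with partial substitutes in [4]. Random perturbation is a standard way to make Gibbs measures concentrate in spin glass theory [22]. The curvature of a smoothed support function is bounded by a Gaussian width in [1]. Obtaining dimension-free maximal inequalities from Hopf's ergodic theorem goes back to [26].

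The results have two limits. The model must be bounded in a Sobolev norm. Also, nothing is asserted about any particular truth, and a truth that lies in the model may well be exceptional.

1.1. *Notation and organization.* We write $Qf=\int f\,dQ$, and $\mathbb P_n$ for the empirical measure. The norm of $\ell_2$ is $\|\cdot\|$, its unit vectors are $e_j$, and $\langle h,\theta\rangle=\sum_jh_j\theta_j$. For $I\subset\mathbb N$, the sequence $h_I$ is $h$ with the coordinates outside $I$ set to zero; $h_{\le N}$ and $h_{>N}$ are special cases. Random variables $T_{n,N}$ are called *negligible* if $\lim_N\limsup_n\Pr(|T_{n,N}|>\varepsilon)=0$ for all $\varepsilon>0$. We take $n\ge2$.

Section 2 states the main results, and Sections 3–5 apply them. Section 6 contains the maximal inequality, Section 7 the proofs, and Section 8 two technical lemmas.

**2. Main results.** Let $(\mathscr X,\mathscr A,\mu)$ be a probability space. Let $\psi_1,\psi_2,\ldots$ be orthonormal in $L_2(\mu)$, with $\mu\psi_j=0$ and

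$$\sum_{j\le J}\psi_j(x)^2\le C_\psi J\qquad\text{for all }x\text{ and }J.\tag{2.1}$$

Fix $b>1/2$ and $R>0$. A *model* is a nonempty set $\mathscr P$ of functions $p$ of the form

$$\log p=c(p)+\sum_j\theta_j(p)\psi_j,\qquad |c(p)|\le R,\qquad\sum_jj^{2b}\theta_j(p)^2\le R^2.\tag{2.2}$$

The series converges uniformly by (2.1). We identify $p$ with $(c,\theta)\in\mathbb R\times\ell_2$ and assume that $\mathscr P$ is closed, hence compact. Nothing else is assumed about the model.

The functions $p$ need not integrate to one. This admits densities with mass outside the support of the data, and lets us drop factors common to all $p$. The distance $\|\theta(p)-\theta(q)\|$ is the standard deviation of $\log(p/q)$ under $\mu$. For probability densities it is equivalent to the Hellinger distance.

The true density is

$$p_0=\bar p+\sum_j\sigma_j\xi_j\psi_j,\qquad\sigma_j=\tau j^{-g-1/2}.\tag{2.3}$$

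Here the $\xi_j$ are independent standard normal variables, and $g>0$, $\tau>0$ and $\bar p\in L_2(\mu)$ with $\mu\bar p=1$ are arbitrary. The truth is determined by its coefficients $y_j=\mu(p_0\psi_j)$. Their law $\Gamma$ is Gaussian with mean $\bar y_j=\mu(\bar p\psi_j)$. Let $\mathscr D_M$ be the event that $0\le p_0\le M$, and let $\mathscr D=\bigcup_M\mathscr D_M$.

"For almost every truth" means for $\Gamma$-almost every $y\in\mathscr D$. We also write

$$\mathrm E_MT=\int_{\mathscr D_M}P_0^nT\,d\Gamma(y).$$

Convergence *in joint probability* refers to the measures defined by $\mathrm E_M$, for every $M$. Constants $C$ depend only on $b,g,\tau,R,C_\psi$ and $M$. They do not depend on the model, the prior or $\bar p$.

The standard example is $\mathscr X=[0,1]^d$ with a sufficiently regular wavelet basis, ordered by level and with the constant function removed ([9], Section 4.3). Then (2.2) describes a ball in the Sobolev space of order $bd$. The series in (2.3) converges uniformly and is Hölder of every order below $gd$. If $\bar p$ is bounded and bounded away from zero, then $\Gamma(\mathscr D)>0$, and $\Gamma(\mathscr D)\to1$ as $\tau\to0$.

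Let $K(p)=\max_{q\in\mathscr P}P_0\log q-P_0\log p$ be the excess Kullback–Leibler divergence, and set

$$r_n=\begin{cases}n^{-1},&b>g+1,\\ n^{-1}\sqrt{\log n},&b=g+1,\\ n^{-(b+g)/(2g+1)},&b<g+1.\end{cases}\tag{2.4}$$

THEOREM 2.1. *For almost every truth, $K$ has a unique minimizer $p^*$. Let $\Omega_n$ be the smallest number such that*

$$\Big|(\mathbb P_n-P_0)\log\frac p{p^*}\Big|\le\frac12K(p)+\Omega_n\qquad\text{for all }p\in\mathscr P.\tag{2.5}$$

*Then $\mathrm E_M\Omega_n\le Cr_n$. Moreover, for almost every truth, $P_0^n\Omega_n=O(r_n\log^2n)$, and $P_0^n\Omega_n=O(1/n)$ if $b>g+1$.*

Every maximum likelihood estimator $\hat p_n$ therefore satisfies $K(\hat p_n)\le2\Omega_n$. The rate $r_n$ is always faster than the worst-case rate $n^{-1/2}$. It equals the well-specified minimax rate $n^{-2b/(2b+1)}$ for squared Hellinger loss when $g=b$, and is faster when $g<b$.

2.1. *Rates of contraction.* Inequality (2.5) takes over the role of the tests in [14]. It is uniform over the model and two-sided, so it handles all priors at once and also gives a converse.

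THEOREM 2.2. *For almost every truth, the following hold for every prior.*

(i) *If $\Pi(K\le\varepsilon^2)\ge e^{-n\varepsilon^2}$, then $\Pi_n(K\ge5\varepsilon^2+4\Omega_n+2t/n)\le e^{-t}$ for all $t>0$.*

(ii) *Let $0<a<\min\{1,(b+g)/(2g+1)\}$. There exists $L$ such that $\Pi_n(K>Ln^{-a})\to0$ in $P_0^n$-probability if and only if there exists $L$ such that*

$$\Pi(K\le Ln^{-a})\ge\exp(-Ln^{1-a})\qquad\text{for all large }n.\tag{2.6}$$

COROLLARY 2.1. *Let $g=b$ and $\sum_jj^{2b}\bar y_j^2<\infty$. Every model carries a prior, not depending on $n$ or $\bar p$, such that $\Pi_n(K>L_nn^{-2b/(2b+1)})\to0$ in joint probability for every $L_n\to\infty$.*

The next theorem shows that the exponent in (2.4) cannot be improved uniformly over models. In particular, the parametric rate is lost when $b<g+1$.

THEOREM 2.3. *Let $b<g+1$ and $\bar p=1$, and suppose that the series in (2.3) converges uniformly almost surely. There exists $c_0>0$ such that, for every large $n$, there is a model of probability densities in which every estimator $\tilde p$ with values in the model satisfies $\mathrm E_2K(\tilde p)\ge c_0r_n$.*

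2.2. *Limit distributions.* Write $\theta^*=\theta(p^*)$, and let $V$ be the bounded operator on $\ell_2$ with entries $\operatorname{cov}_{P_0}(\psi_j,\psi_k)$. Let $\hat p_n^w$ maximize $\sum_iw_i\log p(X_i)$, for independent standard exponential weights $w_i$. Its law given the data is the Bayesian bootstrap posterior of the Kullback–Leibler projection [21]. Maximizers may be any measurable selections.

THEOREM 2.4. *Let $b>g+1$. For almost every truth there is a nonnegative definite trace-class operator $A$ on $\ell_2$ with the following properties.*

(i) *The series $\dot\theta=\sum_j(\psi_j-y_j)Ae_j$ converges in $L_2(P_0;\ell_2)$, and in $\ell_2$,*

$$\sqrt n\,(\theta(\hat p_n)-\theta^*)=\frac1{\sqrt n}\sum_{i=1}^n\dot\theta(X_i)+o_P(1)\rightsquigarrow N(0,AVA).$$

(ii) *Both $2nK(\hat p_n)$ and $2n\mathbb P_n\log(\hat p_n/p^*)$ converge in law to $\|G\|^2$, where $G\sim N(0,A^{1/2}VA^{1/2})$.*

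(iii) *Given the data, the law of $\sqrt n(\theta(\hat p_n^w)-\theta(\hat p_n))$ converges weakly to $N(0,AVA)$, in probability.*

The operator $A$ plays the role of the inverse Hessian in the sandwich formula, although the model need not have a tangent space. It may be degenerate. If $AVA\ne0$, then (iii) shows that Bayesian bootstrap credible balls around $\theta(\hat p_n)$ have the correct asymptotic coverage for $\theta^*$.

The proof exhibits an exceptional set of sequences $y$ that does not depend on $\bar p$. All its translates are thus null for one fixed Gaussian measure. In the wavelet example, it follows that for Sobolev order larger than $d$ the conclusions hold on a prevalent set of continuous densities, in the sense of [13].

2.3. *The shape of the posterior.* In this subsection the prior may depend on $n$. Define

$$d\nu_n=\frac{e^{-nK}\,d\Pi}{\int e^{-nK}\,d\Pi},\qquad m_n=\int\theta(p)\,d\nu_n(p).\tag{2.7}$$

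These depend on the truth but not on the data. We say that *the Bernstein–von Mises theorem holds* if the bounded Lipschitz distance between $N(0,A)$ and the posterior law of $\sqrt n(\theta(p)-\theta(\hat p_n))$ tends to zero in joint probability.

THEOREM 2.5. *Let $b>g+1$. For every model and every sequence of priors,*

$$\mathrm E_M\int\|\theta(p)-m_n\|\,d\Pi_n(p)\le\frac C{\sqrt n}.\tag{2.8}$$

*The Bernstein–von Mises theorem holds if and only if $\sqrt n\|m_n-\theta^*\|\to0$ in $\Gamma$-probability on $\mathscr D$.*

The posterior distance to $\theta^*$ is therefore $\|m_n-\theta^*\|+O_P(n^{-1/2})$. No prior can keep the posterior spread at a nonparametric order. If the bias is of larger order than $n^{-1/2}$, credible balls of fixed level around the posterior mean have coverage tending to zero. If it is of smaller order, the posterior has covariance $A/n$ where the estimator has $AVA/n$, as in the parametric theory of [15].

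**3. Mixtures.** Let the data lie in a compact interval $\mathscr X$, and let $p_Q(x)=\int\phi(x-z)\,dQ(z)$, with $\phi$ the standard normal density. Let $Q$ range over any weakly closed set of distributions on a compact interval. Each derivative of $\log p_Q$ is bounded on $\mathscr X$, uniformly in $Q$. Hence (2.2) holds for any given $b$, with sufficiently regular wavelets, and we may take $b>g+1$ whatever the value of $g$.

For the convex model of all $Q$, the rate $\log n/\sqrt n$ was obtained in [14]. Theorem 2.4 shows that, for almost every truth, the nonparametric maximum likelihood estimator of the mixture density is asymptotically normal at rate $\sqrt n$. By Theorem 2.5, the posterior has spread $O_P(n^{-1/2})$ under a Dirichlet prior or any other. Both statements hold equally for nonconvex submodels, such as mixtures with at most $k$ components.

**4. Regression.** Let the observations be pairs $(x,t)\in[0,1]^d\times[-1,1]$, with $\mu$ uniform, and use a normal working likelihood. Up to a common term,

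$$\log p_f(x,t)=tf(x)-\tfrac12f(x)^2.$$

Let $\chi_0=1,\chi_1,\ldots$ be the wavelet basis. Form the $\psi_j$ by interleaving $\chi_k(x)$, $k\ge1$, with $\sqrt3\,t\chi_k(x)$, $k\ge0$. The Sobolev space of order $bd>d/2$ is an algebra. So (2.2) holds whenever $f$ ranges over a bounded subset $\mathscr F$ of this space that is closed in the uniform norm.

Here $2K(p_f)$ is the excess squared prediction error, and $\|f-f'\|_2\le\sqrt3\,\|\theta(p_f)-\theta(p_{f'})\|$. The results of Section 2 apply with no convexity of $\mathscr F$, without the true regression function lying in $\mathscr F$, and without independence of errors and covariates. Examples are bounded classes of smooth single-index functions, compositions of smooth maps, and images of bounded sets under smoothing nonlinear solution operators.

**5. Parametric models.** We verify the bias condition of Theorem 2.5 from the form of the Laplace integral alone, without calculating its constants.

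THEOREM 5.1. *Let $b>g+1$ and fix a prior. Suppose that, for almost every truth,*

$$\int e^{-nK}\,d\Pi\sim\gamma(y)\,n^{-\lambda(y)}(\log n)^{k(y)},\tag{5.1}$$

*where $0<\gamma(y)<\infty$ and $(\lambda,k)$ takes values in a countable set. Then the Bernstein–von Mises theorem holds.*

EXAMPLE. Let $\mathscr P=\{p_\omega:\omega\in\mathcal W\}$, for a compact convex polytope $\mathcal W\subset\mathbb R^m$ with nonempty interior. Suppose that $\log p_\omega(x)$ is real analytic in $(\omega,x)$ on a neighborhood of $\mathcal W\times[0,1]^d$, and that $\omega$ has a smooth positive prior density. Then (2.2) holds for any $b$, and $K$ is a nonnegative analytic function of $\omega$ with minimum zero. For such functions, resolution of singularities gives (5.1) with $\lambda$ rational and $k$ an integer ([17], Theorem 2.10; [29], Theorem 7.1). Hence the posterior of the density is asymptotically normal, for every $g$.

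No identifiability or rank condition is involved. The example covers finite normal mixtures and, with the system of Section 4, neural networks with analytic activation. Singular learning theory for such models assumes $P_0(\log p/p^*)^2\lesssim K(p)$, which can fail under misspecification [30]. By Lemma 6.1 below, this assumption holds for almost every truth. The posterior of $\omega$ itself need not be normal.

**6. Curvature of convex functions.** Let $\mathbb B$ be the Hilbert space of sequences with norm $\|h\|_*^2=\sum_jj^{-2b}h_j^2$. Then $|\langle h,\theta(p)\rangle|\le R\|h\|_*$. Because $b>1/2$, a sequence $Z$ of independent standard normal variables lies in $\mathbb B$. By (2.1), $\Psi(x)=(\psi_j(x))_j$ is bounded in $\mathbb B$.

6.1. *General setup.* Call $\Phi:\mathbb B\to\mathbb R$ *admissible* if it is convex and $R$-Lipschitz. For $I\subset\mathbb N$ define

$$\Delta_I(y,s)=\mathrm E\,\Phi(y+sZ_I)-\Phi(y),\qquad\Lambda_I(y)=\sup_{s>0}\frac{\Delta_I(y,s)}{s^2},\qquad\kappa_I^2=\sum_{j\in I}\frac{j^{-2b}}{\sigma_j^2}.$$

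By Jensen's inequality, $\Delta_I(y,s)$ is nonnegative and nondecreasing in $I$. Note that $\kappa_{\mathbb N}<\infty$ exactly when $b>g+1$.

THEOREM 6.1. *For every admissible $\Phi$ and all $s,\lambda>0$,*

$$\int\Delta_I(y,s)\,d\Gamma(y)\le\frac32R\kappa_Is^2,\qquad\Gamma(\Lambda_I>\lambda)\le\frac{8R\kappa_I}\lambda.\tag{6.1}$$

PROOF. Assume $\kappa_I<\infty$. Let $U_t$ be the Ornstein–Uhlenbeck semigroup that leaves the coordinates outside $I$ fixed and replaces $y_j$, for $j\in I$, by

$$\bar y_j+e^{-t/\sigma_j^2}(y_j-\bar y_j)+v_j(t)Z_j,\qquad v_j(t)^2=\sigma_j^2(1-e^{-2t/\sigma_j^2}).$$

It preserves $\Gamma$. The deterministic part of this move displaces $y$ by at most $t\rho(y)$ in $\mathbb B$, where

$$\rho(y)^2=\sum_{j\in I}j^{-2b}\sigma_j^{-4}(y_j-\bar y_j)^2,\qquad\int\rho\,d\Gamma\le\kappa_I.$$

For $u\ge0$ we have $u\ge(1-e^{-u^2})^{1/2}\ge u/(1+u)\ge u-u^2$. So for $t=s^2/2$ we have $0\le s-v_j(t)\le s^2/\sigma_j$. The Lipschitz property gives

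$$\Delta_I(y,s)\le U_t\Phi(y)-\Phi(y)+Rs^2\big(\tfrac12\rho(y)+\kappa_I\big).\tag{6.2}$$

Integrating proves the first assertion.

By Jensen's inequality, $f_\delta:=U_\delta\Phi-\Phi\ge-R\delta\rho$. Since $f_\delta$ has mean zero, $\int|f_\delta|\,d\Gamma\le2R\delta\kappa_I$. The maximal ergodic theorem ([16], Section 1.6) states that a Markov operator $U$ preserving $\Gamma$ satisfies

$$\Gamma\Big(\sup_m\frac1m\sum_{i<m}U^if>\lambda\Big)\le\frac1\lambda\int|f|\,d\Gamma.$$

Apply this with $U=U_\delta$ and $f=f_\delta/\delta$. The sum telescopes, and the average equals $(U_{m\delta}\Phi-\Phi)/(m\delta)$. Let $\delta=2^{-l}\to0$ and use the continuity of $t\mapsto U_t\Phi(y)$. We find that $T=\sup_{t>0}(U_t\Phi-\Phi)/t$ satisfies $\Gamma(T>\lambda)\le2R\kappa_I/\lambda$.

By (6.2), $\Lambda_I\le T/2+R\rho/2+R\kappa_I$. The three terms exceed $\lambda/3$ with probabilities at most $3$, $3/2$ and $3$ times $R\kappa_I/\lambda$, respectively. □

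6.2. *Application to misspecification.* For $y\in\mathbb B$ put

$$F(y)=\max_{p\in\mathscr P}\{c(p)+\langle y,\theta(p)\rangle\},\qquad K_y(p)=F(y)-c(p)-\langle y,\theta(p)\rangle.$$

The function $F$ is admissible. For $y=P_0\Psi$, the function $K_y$ is the excess divergence $K$. If $\theta^*=\theta^*(y)$ belongs to a maximizer, then

$$D(h):=F(y+h)-F(y)-\langle h,\theta^*\rangle=\max_p\{\langle h,\theta(p)-\theta^*\rangle-K_y(p)\}\ge0.\tag{6.3}$$

In the next two lemmas, $\Lambda_I$ refers to $\Phi=F$.

LEMMA 6.1. *If $\Lambda_I(y)<\infty$, then $\|(\theta(p)-\theta^*)_I\|^2\le8\pi\Lambda_I(y)K_y(p)$ for all $p$. For $\Gamma$-almost every $y$, the maximizer is unique.*

PROOF. Let $u=(\theta(p)-\theta^*)_I$. By (6.3), $D(sZ_I)\ge s\langle Z,u\rangle_+-K_y(p)$. Taking expectations gives $\Lambda_Is^2\ge s\|u\|/\sqrt{2\pi}-K_y(p)$. Optimize over $s$.

By Theorem 6.1, almost surely $\Lambda_{\{j\}}<\infty$ for every $j$. Two maximizers then have the same $\theta$, and hence the same $c$. □

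LEMMA 6.2. *Let $b>g+1$. For $\Gamma$-almost every $y$, we have $\Lambda_{\mathbb N}(y)<\infty$ and $\Lambda_{>N}(y)\to0$ as $N\to\infty$. Moreover, there is a nonnegative definite trace-class operator $A=A(y)$ such that, for every finitely supported $h$,*

$$D_n(h):=nD(h/\sqrt n)\to\tfrac12\langle h,Ah\rangle.\tag{6.4}$$

PROOF. The variables $\Lambda_{>N}$ decrease in $N$. By Theorem 6.1 they are finite and tend to zero in probability, hence almost surely.

By Alexandrov's theorem ([8], Section 6.4), a convex function on $\mathbb R^N$ has a second-order Taylor expansion at Lebesgue-almost every point. By Fubini's theorem, for almost every $y$ and every $N$ we therefore have $D(h)=\frac12\langle h,A_Nh\rangle+o(\|h\|^2)$ as $h\to0$ in $\mathbb R^N$. The matrices $A_N$ are nonnegative definite and nested. Fatou's lemma gives

$$\tfrac12\operatorname{tr}A_N\le\liminf_{s\to0}s^{-2}\,\mathrm ED(sZ_{\le N})\le\Lambda_{\mathbb N}.$$

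So the $A_N$ are the sections of a trace-class operator. □

It remains to pass from Gaussian noise to the empirical measure. Let the weights $w_i$ be either all equal to one or independent standard exponential, and put

$$S_n=\frac1n\sum_{i=1}^nw_i(\Psi(X_i)-y),\qquad J_n=\lceil n^{1/(2g+1)}\rceil,\qquad\delta_n=n^{-(b+g)/(2g+1)}+n^{-2}.$$

LEMMA 6.3. *Let $y\in\mathscr D_M$. For every admissible $\Phi$, every $I$ and every real $t$,*

$$\mathrm E\,\Phi(y+tS_{n,I})-\Phi(y)\le\Delta_{I\cap[1,J_n]}\big(y,C|t|/\sqrt n\big)+C|t|\delta_n.$$

PROOF. Write $J=J_n$ and $I'=I\cap[1,J]$. Since $p_0\le M$, the operator $V$ has norm at most $M$. Thus

$$\mathrm E\|S_{n,>J}\|_*^2\le\frac{2M}n\sum_{j>J}j^{-2b}\le C\delta_n^2,$$

and we may replace $I$ by $I'$ at a cost of $C|t|\delta_n$.

Let $Y_i=w_i(\Psi(X_i)-y)_{I'}$, and consider the convex function $f(u)=\Phi(y+tu/n)-\Phi(y)$. Let $\varepsilon_i$ be independent random signs and $\zeta_i$ independent standard normal variables. Symmetrization and Jensen's inequality give

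$$\mathrm Ef\Big(\sum Y_i\Big)\le\mathrm Ef\Big(2\sum\varepsilon_iY_i\Big)\le\mathrm Ef\Big(\sqrt{2\pi}\sum\zeta_iY_i\Big).$$

Given the $Y_i$, the vector $\sum\zeta_iY_i$ is normal with covariance $\Sigma=\sum Y_iY_i^T$. On the event $\|\Sigma\|\le12Mn$, we can add an independent normal vector to make the covariance $12Mn$ times the identity. By Jensen's inequality, the conditional expectation is then at most $\Delta_{I'}(y,|t|\sqrt{24\pi M/n})$.

To bound the complementary event we use the matrix Chernoff inequality ([27], Theorem 1.1). If independent nonnegative definite matrices of dimension at most $J$ have norms at most $L$, and their expected sum has norm at most $m$, then their sum has norm above $6m$ with probability at most $J2^{-6m/L}$. Apply it to $Y_iY_i^T1\{w_i\le6\log n\}$, with $m=2Mn$ and, by (2.1), $L=CJ\log^2n$. The truncation changes the sum with probability at most $n^{-5}$. Since $g>0$, it follows that $\Pr(\|\Sigma\|>12Mn)\le Cn^{-4}$. By the Lipschitz property and the Cauchy–Schwarz inequality, this event contributes at most $C|t|n^{-2}$. □

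Combining the lemma with Theorem 6.1, we obtain for unit weights

$$\mathrm E_M\big[\Phi(y+tS_{n,I})-\Phi(y)\big]\le Ct^2\kappa_{I\cap[1,J_n]}/n+C|t|\delta_n.\tag{6.5}$$

Direct summation shows that $\kappa_{[1,J_n]}/n+\delta_n\le Cr_n$. If $b>g+1$, then $n\delta_n\to0$.

**7. Proofs of the main theorems.** The weights are equal to one except in the proof of Theorem 2.4.

PROOF OF THEOREM 2.1. Uniqueness is part of Lemma 6.1. We have $(\mathbb P_n-P_0)\log(p/p^*)=\langle S_n,\theta(p)-\theta^*\rangle$. So by (6.3),

$$\Omega_n=\tfrac12\max\{D(2S_n),D(-2S_n)\}.$$

Bound the maximum by the sum. Because $S_n$ is centered, (6.5) with $\Phi=F$ gives $\mathrm E_M\Omega_n\le Cr_n$.

The variable $\Omega_n$ is a convex function of a sample mean, so $P_0^n\Omega_n$ is nonincreasing in $n$. The convergence of $\sum_l\mathrm E_M\Omega_{2^l}/(l^2r_{2^l})$ therefore gives the bound $O(r_n\log^2n)$ almost surely. If $b>g+1$, then Lemma 6.3 gives $P_0^n\Omega_n\le C\Lambda_{\mathbb N}(y)/n+C\delta_n$, which is $O(1/n)$ by Lemma 6.2. □

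PROOF OF THEOREM 2.2. By (2.5), for all $p$,

$$e^{-3nK(p)/2-n\Omega_n}\le\prod_{i=1}^n\frac p{p^*}(X_i)\le e^{-nK(p)/2+n\Omega_n}.\tag{7.1}$$

Under the hypothesis of (i), this gives $\Pi_n(K\ge u)\le\exp(2n\Omega_n+5n\varepsilon^2/2-nu/2)$, which proves (i).

In (ii) we have $\Omega_n=o_P(n^{-a})$ by Theorem 2.1. Sufficiency of (2.6) follows from (i) with $t=n^{1-a}$.

For necessity, let $\pi_n=\Pi(K\le Ln^{-a})$. For all large $n$ there is a sample for which $\Pi_n(K\le Ln^{-a})\ge1/2$ and $\Omega_n\le n^{-a}$. In particular $\pi_n>0$. For this sample, apply (7.1) to the numerator of (1.1), and to the part of the denominator where $K\le L\lceil n/2\rceil^{-a}$. This gives

$$\pi_n\ge\tfrac12\pi_{\lceil n/2\rceil}\exp\big(-(2+3L)n^{1-a}\big).$$

Iterating and summing the geometric series gives $-\log\pi_n=O(n^{1-a})$. This is (2.6) with a larger $L$. □

PROOF OF COROLLARY 2.1. Let $y'=(\sigma_j\xi_j')_j$, for independent standard normal $\xi_j'$. Let $\Pi$ be the law of the minimizer $p'$ of $K_{y'}$, which is almost surely unique. By the optimality of $p'$,

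$$K_y(p')\le\langle y-y',\theta^*(y)-\theta(p')\rangle\le2R\|y-y'\|_*.$$

The event that $|\xi_j'|\le(j/J)^{2b+1/2}$ for all $j\le J$ has probability at least $e^{-CJ}$, by Stirling's formula. Markov's inequality for the remaining coordinates then gives $\Pr(\|y'\|_*\le CJ^{-2b})\ge e^{-CJ}$.

For almost every $y$ we have $\sum_{j\le J}y_j^2/\sigma_j^2=O(J)$, by the law of large numbers and the assumption on $\bar y$. Summation by parts then gives $\|y_{>J}\|_*=O(J^{-2b})$. By the Cameron–Martin formula, shifting a symmetric set by $y_{\le J}$ multiplies its probability by at least $\exp(-\frac12\sum_{j\le J}y_j^2/\sigma_j^2)$. Hence $\Pi(K\le LJ^{-2b})\ge e^{-LJ}$ for all $J$ and some finite $L=L(y)$. Take $J=J_n$ and apply Theorems 2.1 and 2.2(i). □

PROOF OF THEOREM 2.3. Let $J=\lceil Ln^{1/(2g+1)}\rceil$ for a large constant $L$. Let $I=(J,2J]$ and $\alpha=c_1J^{-b-g-1}$. For $s\in\{-1,1\}^I$, let $p_s$ be the probability density with $\theta_j=\alpha s_j/\sigma_j$ on $I$ and $\theta_j=0$ elsewhere. For small $c_1$ and large $n$, these densities satisfy (2.2).

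Partition the cube $\{-1,1\}^I$ into $B\le\lceil2R/\alpha\rceil$ nonempty classes $T$, on each of which $c(p_s)$ varies by at most $\alpha$. The variables $M_T=\max_{s\in T}\langle\xi,s\rangle$ are $\sqrt J$-Lipschitz functions of $\xi_I$. By Gaussian concentration,

$$J\sqrt{2/\pi}=\mathrm E\max_TM_T\le\max_T\mathrm EM_T+\sqrt{2J\log B}.$$

So for large $n$ some class has $\mathrm EM_T\ge3J/4$. Take the model $\{p_s:s\in T\}$. Then

$$\alpha(M_T-\langle\xi,s\rangle-1)\le K_y(p_s)\le\alpha\Big(2\sum_{j\in I}|\xi_j|+1\Big).\tag{7.2}$$

Write $p_0=1+W'+W_I$, where $W_I$ is the part of the series indexed by $I$. Condition on $W'$, and suppose that $\|W'\|_\infty\le1/2$. By Anderson's inequality, this event has probability at least $\Pr(\|W'+W_I\|_\infty\le1/2)>0$, which does not depend on $n$.

Modify the experiment by sampling from $1+W'$ whenever $\|W_I\|_\infty>1/2$. Bounding Kullback–Leibler divergence by $\chi^2$-divergence from $1+W'$, we see that the mutual information between $\xi_I$ and the sample is at most $2nJ\sigma_J^2$. This is at most $J/50$ for large $L$. By the variational formula for relative entropy, every estimator $\tilde s$ satisfies $\lambda\mathrm E\langle\xi,\tilde s\rangle\le J/50+\lambda^2J/2$ for all $\lambda>0$. Hence $\mathrm E\langle\xi,\tilde s\rangle\le J/5$, and (7.2) gives $\mathrm EK_y(p_{\tilde s})\ge\alpha J/2$ for large $n$.

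The event $\|W_I\|_\infty>1/2$ has probability tending to zero. It contributes $o(\alpha J)$ to this expectation, by (7.2) and the Cauchy–Schwarz inequality. Off this event the experiment is unmodified and $0\le p_0\le2$. Finally, $\alpha J$ is of the order $r_n$. □

PROOF OF THEOREM 2.4. Fix $y\in\mathscr D_M$ with the properties in Lemma 6.2. We treat both kinds of weights together, and write $\hat p$ for the maximizer. Let $\bar w$ be the average weight and $H_n=\sqrt nS_n/\bar w$. Since $\|V\|\le M$,

$$P_0\Big\|\sum_{N<j\le N'}(\psi_j-y_j)A^{1/2}e_j\Big\|^2\le M\sum_{j>N}A_{jj}.$$

So $\varphi=\sum_j(\psi_j-y_j)A^{1/2}e_j$ converges in $L_2(P_0;\ell_2)$. It has covariance $A^{1/2}VA^{1/2}$, and $\dot\theta=A^{1/2}\varphi$. Put

$$G_n=\frac1{\bar w\sqrt n}\sum_{i=1}^nw_i\varphi(X_i).$$

The same bound shows that $\|G_n-A^{1/2}H_{n,\le N}\|$ is negligible. Also,

$$\|(A^{1/2}G_n)_{>N}\|^2\le\|G_n\|^2\sum_{j>N}A_{jj}\quad\text{is negligible.}\tag{7.3}$$

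On the event $\bar w\ge1/2$, convexity gives $D_n(tH_{n,>N})\le nD(2tS_{n,>N})$. By Lemma 6.3, the right side has mean at most $Ct^2\Lambda_{>N}(y)+o(1)$. Thus $D_n(tH_{n,>N})$ is negligible. By (6.4) and Lemma 8.1, for every real $t$ and finitely supported $h$,

$$D_n(tH_n+h)=\tfrac12\|tG_n+A^{1/2}h\|^2+o_P(1).\tag{7.4}$$

Let $u_n=\sqrt n(\theta(\hat p)-\theta^*)$. The estimator maximizes $c(p)+\langle y+H_n/\sqrt n,\theta(p)\rangle$. So by (6.3),

$$D_n(H_n)=\langle H_n,u_n\rangle-nK(\hat p),\qquad\langle h,u_n\rangle\le D_n(H_n+h)-D_n(H_n)\quad(h\in\mathbb B).$$

Take $h=\pm\varepsilon H_n$, use (7.4) and let $\varepsilon\to0$. This gives $\langle H_n,u_n\rangle=\|G_n\|^2+o_P(1)$. Hence $nK(\hat p)$ and $D_n(H_n)$ both equal $\frac12\|G_n\|^2+o_P(1)$. For unit weights, $D_n(H_n)=n\mathbb P_n\log(\hat p/p^*)$. The central limit theorem in $\ell_2$ now proves (ii).

Taking $h=\pm\varepsilon e_j$ shows in the same way that every coordinate of $u_n-A^{1/2}G_n$ is $o_P(1)$. By Lemma 6.1, $\|u_{n,>N}\|^2\le8\pi\Lambda_{>N}\,nK(\hat p)$, which is negligible. Together with (7.3), this gives

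$$u_n=A^{1/2}G_n+o_P(1)\qquad\text{in }\ell_2.\tag{7.5}$$

This proves (i). Subtracting the two versions of (7.5),

$$\sqrt n(\theta(\hat p_n^w)-\theta(\hat p_n))=\frac1{\sqrt n}\sum_{i=1}^n(w_i-1)\dot\theta(X_i)+o_P(1).$$

Assertion (iii) follows from the conditional multiplier central limit theorem ([28], Theorem 2.9.6). □

PROOF OF THEOREM 2.5. Stochastic order symbols now refer to joint probability. Let $H_n$, $G_n$ and $A$ be as in the preceding proof, with unit weights. Statements proved there for almost every truth also hold in joint probability, by dominated convergence. The function

$$F_n(y)=\frac1n\log\int e^{n(c(p)+\langle y,\theta(p)\rangle)}\,d\Pi(p)$$

is admissible, with gradient $m_n=m_n(y)$. Put $v=\sqrt n(\theta(p)-m_n)$, $\beta_n=\sqrt n(m_n-\theta^*)$ and

$$\tilde D_n(h)=\log\int e^{\langle h,v\rangle}\,d\nu_n=n\big[F_n(y+h/\sqrt n)-F_n(y)\big]-\sqrt n\langle h,m_n\rangle.$$

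This function is convex and nonnegative. By (6.5) with $\Phi=F_n$,

$$\mathrm E_M\tilde D_n(2H_n)\le C,\qquad\tilde D_n(tH_{n,>N})\text{ is negligible for every }t.\tag{7.6}$$

The posterior has density proportional to $e^{\langle H_n,v\rangle}$ relative to $\nu_n$. Therefore

$$\log\int e^{\langle h,v\rangle}\,d\Pi_n=\tilde D_n(H_n+h)-\tilde D_n(H_n)\le\tfrac12\tilde D_n(2H_n)+\tfrac12\tilde D_n(2h).\tag{7.7}$$

*The spread.* By Jensen's inequality and (7.7),

$$\int|\langle h,v\rangle|\,d\Pi_n\le\log2+\tfrac12\tilde D_n(2H_n)+\tfrac12\tilde D_n(2h)+\tfrac12\tilde D_n(-2h).$$

Take $h=tZ_I$ and average over $Z$. The left side becomes $t\sqrt{2/\pi}\int\|v_I\|\,d\Pi_n$. The last two terms become $n\Delta_I(y,2t/\sqrt n)$, for $\Phi=F_n$. Apply (6.1) and (7.6), with $t=\kappa_I^{-1/2}$, to find

$$\mathrm E_M\int\|v_I\|\,d\Pi_n\le C\kappa_I^{1/2}.\tag{7.8}$$

For $I=\mathbb N$ this is (2.8). It also shows that $\int\|v_{>N}\|\,d\Pi_n$ is negligible.

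*Sufficiency.* Suppose that $\|\beta_n\|\to0$ in probability, and let $h$ be finitely supported. With $y_t=y+th/\sqrt n$,

$$\frac d{dt}\tilde D_n(th)=\langle h,\beta_n(y_t)-\beta_n(y)\rangle+\sqrt n\,\langle h,\theta^*(y_t)-\theta^*(y)\rangle.$$

For fixed $t$, the first term tends to zero in probability by Lemma 8.2. The second is a subgradient of the convex function $t\mapsto D_n(th)$, so it tends to $t\langle h,Ah\rangle$ by (6.4). The left side is monotone in $t$. Upper and lower Riemann sums therefore give $\tilde D_n(h)\to\frac12\langle h,Ah\rangle$ in probability.

By (7.6), Lemma 8.1 applies to $\tilde D_n$. Then (7.7) gives

$$\log\int e^{\langle h,v-A^{1/2}G_n\rangle}\,d\Pi_n\to\tfrac12\langle h,Ah\rangle.$$

So the finite-dimensional posterior marginals of $v-A^{1/2}G_n$ converge in probability to those of $N(0,A)$. The remaining coordinates are negligible by (7.3) and (7.8). Finally, by (7.5),

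$$\sqrt n(\theta(p)-\theta(\hat p_n))=v+\beta_n-A^{1/2}G_n+o_P(1),\tag{7.9}$$

where the remainder does not depend on $p$. The Bernstein–von Mises theorem follows.

*Necessity.* Suppose that the theorem holds. By (7.3), (7.8) and (7.9), $\|\beta_n\|=O_P(1)$ and $\|\beta_{n,>N}\|$ is negligible. It remains to treat single coordinates.

Let $h$ be finitely supported and $\zeta$ standard normal. By Jensen's inequality,

$$\Pr(\zeta\ge1)\,\tilde D_n(h)\le\mathrm E_\zeta\tilde D_n(\zeta h)\le\mathrm E_Z\tilde D_n(\|h\|Z),$$

and the right side is $O_P(1)$ by (6.1). So all the exponential moments in (7.7) are $O_P(1)$. Weak convergence then implies convergence of the Laplace transforms:

$$L_n(h):=\langle h,\beta_n-A^{1/2}G_n\rangle+\tilde D_n(H_n+h)-\tilde D_n(H_n)\to\tfrac12\langle h,Ah\rangle.$$

By convexity, the convergence is uniform on compact subsets of $\mathbb R^N$. For fixed $k\in\mathbb R^N$, evaluate $L_n(k-H_{n,\le N})-L_n(-H_{n,\le N})$ and use $\tilde D_n\ge0$. This gives

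$$\langle k,\beta_n\rangle\le\tfrac12\langle k,Ak\rangle+\tilde D_n(H_{n,>N})+\langle A^{1/2}k,G_n-A^{1/2}H_{n,\le N}\rangle+o_P(1).$$

The second and third terms on the right are negligible. Take $k=\pm\varepsilon e_j$, and let $n\to\infty$, then $N\to\infty$, then $\varepsilon\to0$. We conclude that $\beta_{n,j}\to0$ in probability. □

PROOF OF THEOREM 5.1. We show that $\|\beta_n\|\to0$ in probability. Let $\mathcal Z_n(y)=\int e^{-nK_y}\,d\Pi=e^{n(F_n-F)(y)}$. For finitely supported $h$, Jensen's inequality gives

$$\langle h,\beta_n\rangle\le\log\int e^{\sqrt n\langle h,\theta(p)-\theta^*\rangle}\,d\nu_n=D_n(h)+\log\frac{\mathcal Z_n(y+h/\sqrt n)}{\mathcal Z_n(y)}.$$

Apply Lemma 8.2 to an integer-valued coding of $(\lambda,k)$. It shows that this pair takes the same value at $y+h/\sqrt n$ as at $y$, with probability tending to one. Apply the lemma again to $\mathcal Z_nn^\lambda(\log n)^{-k}$, which converges to $\gamma$. It follows that the last term of the display tends to zero in probability. With $h=\pm\varepsilon e_j$ and (6.4), we obtain $\beta_{n,j}\to0$ for every $j$.

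Next, by Jensen's inequality and (5.1), for almost every truth,

$$n\int K\,d\nu_n\le2\log\int e^{nK/2}\,d\nu_n\le2\log\frac{\mathcal Z_{\lfloor n/2\rfloor}}{\mathcal Z_n}=O(1).$$

By Lemma 6.1, $\|\beta_{n,>N}\|^2\le8\pi\Lambda_{>N}\,n\int K\,d\nu_n$, where $\Lambda_{>N}$ refers to $F$. This is negligible by Lemma 6.2. Theorem 2.5 completes the proof. □

**8. Technical lemmas.** The first lemma extends a quadratic expansion from finitely many coordinates to a random direction that need not lie in $\ell_2$.

LEMMA 8.1. *Let $D_n:\mathbb B\to[0,\infty)$ be random convex functions, let $H_n\in\mathbb B$ and $G_n\in\ell_2$ be random, and let $A$ be a random nonnegative definite trace-class operator. Suppose that:*

(a) *$D_n(h)\to\frac12\langle h,Ah\rangle$ in probability for every finitely supported $h$;*

(b) *$H_{n,\le N}=O_P(1)$ for every $N$;*

(c) *$\|G_n-A^{1/2}H_{n,\le N}\|$ is negligible, and so is $D_n(tH_{n,>N})$ for every real $t$.*

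*Then $D_n(tH_n+h)=\frac12\|tG_n+A^{1/2}h\|^2+o_P(1)$ for every real $t$ and finitely supported $h$.*

PROOF. Pointwise convergence in probability of convex functions on $\mathbb R^N$ is uniform on compact sets [23]. This remains true for a random limit, by passing to subsequences that converge almost surely on a countable dense set.

Put $u=tH_{n,\le N}+h$, $u'=tH_{n,>N}$ and $q_n=\frac12\|tG_n+A^{1/2}h\|^2$. By (a)–(c), $q_n=O_P(1)$, and $D_n(su)-s^2q_n$ is negligible for every fixed $s$. For $0<\lambda<1$, convexity gives

$$D_n(u+u')\le(1-\lambda)D_n\Big(\frac u{1-\lambda}\Big)+\lambda D_n\Big(\frac{u'}\lambda\Big),$$

$$D_n((1-\lambda)u)\le(1-\lambda)D_n(u+u')+\lambda D_n\Big(-\frac{1-\lambda}\lambda u'\Big).$$

Up to negligible terms, $D_n(tH_n+h)$ thus lies between $(1-\lambda)q_n$ and $q_n/(1-\lambda)$. None of these three variables depends on $N$. Let $\lambda\to0$. □

LEMMA 8.2. *Let $h$ be finitely supported. If measurable real functions $f_n$ converge to $f$ in $\Gamma$-probability, then so do the functions $f_n(\cdot+h/\sqrt n)$. The same is true for convergence on $\mathscr D$ only.*

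PROOF. The law of $y+h/\sqrt n$ converges to $\Gamma$ in total variation. Hence $(f_n-f)(y+h/\sqrt n)\to0$ in probability. By Lusin's theorem, $f$ agrees with a continuous function on $\mathbb B$ outside a set of arbitrarily small probability. So $f(y+h/\sqrt n)\to f(y)$ in probability as well.

For the last assertion, extend the functions by zero outside $\mathscr D$. The first assertion, applied to $1_{\mathscr D}$, shows that the probability that $y\in\mathscr D$ and $y+h/\sqrt n\notin\mathscr D$ tends to zero. □
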